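\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\Z/m\Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}
\title{On power maps and residue classes for arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how a permutation $x\mapsto Ax^k$ of the reduced residues modulo $m$ interacts with the residue classes modulo a second integer $n$, with no restriction on $k$ or on the factorization of $m$. Our main result is a bound for binomial exponential sums that is uniform in both the modulus and the exponent, and that remains true when $x^k$ is replaced by any endomorphism of $(\Zm)^\times$. From it we deduce an asymptotic formula in the generalized Lehmer problem for all moduli and all invertible exponents. For $m$ larger than a fixed power of $n$, we classify the permutations that send one class into another. Finally, we prove the analogue of the Goresky--Klapper conjecture in every base, for all but finitely many moduli.
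\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}
The parity of a least positive residue modulo an odd integer $m$ ought to have little to do with the multiplicative structure of $\Zm$. Two well-known problems make this expectation precise. Lehmer \cite[F12]{Guy} asked how often a residue and its inverse have opposite parity. Goresky and Klapper \cite{GK}, in their work on feedback with carry shift registers, were led to conjecture that for a prime $p>13$, no permutation $x\mapsto Ax^k$ modulo $p$ other than the identity preserves the even residues.

For prime moduli both problems are well understood. After partial results in \cite{GKMS}, the Goresky--Klapper conjecture was proved for large $p$ by Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP1}, and in full by Cochrane and Konyagin \cite{CK}. Lehmer's problem for arbitrary exponents $k$ was treated in \cite{BCPP2}. Alsulmi et al.\ \cite{PartI} and Cochrane et al.\ \cite{PartII} replaced parity by residue classes modulo $n$. For $p$ large in terms of $n$, they proved the following:
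\begin{enumerate}
\item only $\pm x$ and $\pm x^{(p+1)/2}$ can send a class into a single class;
\item except for $Ax$ and $Ax^{(p+1)/2}$, the image of each class meets every class.
\end{enumerate}

Less is known when $m$ is composite. Xu and Qi \cite{XuQi} settled the question of Goresky and Klapper for higher prime powers having $2$ as a primitive root. Zhang \cite{Zhang} solved Lehmer's original problem for odd moduli, and Shparlinski \cite{Shparlinski} treated general moduli with the exponents held fixed. To our knowledge, both problems have remained open when the modulus and the exponent are arbitrary. This is the case considered here. In fact we allow all permutations $f(x)=A\sigma(x)$, where $\sigma$ is an automorphism of $(\Zm)^\times$. For composite $m$ such an automorphism can mix the different primes dividing $m$, and then the Chinese remainder theorem does not reduce the problem to prime powers.

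Everything is governed by the number $t$ of values taken by $f(x)/x$. In Theorem \ref{t:sum} we show that the exponential sums attached to $\sigma$ are smaller than the trivial bound by a fixed power of $t$, with no loss depending on $m$. The solution of the generalized Lehmer problem follows (Theorem \ref{t:lehmer}): the classes of $x$ and $f(x)$ modulo $n$ are independent, up to an error that is a fixed negative power of $t$. In Section \ref{s:few} we turn to small $t$. There we prove versions of the two statements above for all $m\ge n^C$ coprime to $n$, where $C$ is an absolute constant (Theorems \ref{t:into} and \ref{t:miss}). In Section \ref{s:GK} we conclude that, outside one finite set of moduli, only the identity preserves all classes modulo $n$, for every $n\ge2$ coprime to the modulus. Moreover, for large odd $m$, every other $f$ changes the parity of a positive proportion of the residues (Theorem \ref{t:GK}). We do not compute the constants, and so we do not obtain the list of exceptional moduli.

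The passage from a large exponential sum to a sum--product problem is due to Bourgain, Glibichuk and Konyagin \cite{BGK}. Bourgain applied it to sparse polynomials modulo a prime in \cite{BourgainMordell}, and to general finite rings in \cite{BourgainRings}, under hypotheses that exclude concentration on ideals and subrings. We also use the observation of \cite{BKT} and \cite{Tao} that the multipliers which nearly preserve an additively structured set behave like a ring. The difficulty for general $m$ is that small divisors give many large ideals. We deal with them by measuring errors by their additive order, and by correcting these errors one prime at a time with the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\section{Conventions and preliminary lemmas}
\label{s:basic}
Let $m\ge2$ be an integer and let $U=(\Zm)^\times$. We identify $U$ with the set of integers in $[1,m-1]$ that are coprime to $m$. The letter $n$ always denotes an integer $n\geq 2$ coprime to $m$, and we set
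\[
U_i=\{x\in U : x\equiv i \pmod n\}.
\]
Write $e(z)=e^{2\pi iz}$ and $e_m(x)=e(x/m)$. The symbol $\E$ denotes the average over a finite set, and $\|z\|$ is the distance from $z$ to the nearest integer. All implied constants are absolute.

For $x\in\Zm$ let $\ord(x)=m/\gcd(x,m)$ be its \emph{additive} order. At most $Q^2$ elements have order at most $Q$, and
\[
\ord(x+x')\le\ord(x)\ord(x'),\qquad \ord(xx')\le\ord(x)\le\gcd(x',m)\ord(xx').
\]
If $\ord(h)=q$, then $\E_{y\in U}e_m(hy)=\mu(q)/\phi(q)$, by the formula for Ramanujan sums.

\begin{dfn}
An \emph{affine permutation} of $U$ is a map $f(x)=A\sigma(x)$, where $A\in U$ and $\sigma$ is an automorphism of $U$. The values of $f(x)/x$ are called the \emph{slopes} of $f$, and their number is denoted by $t(f)$.
\end{dfn}

Since $x\mapsto\sigma(x)/x$ is a homomorphism, the elements with a given slope form a coset of a subgroup of index $t(f)$. If $f(x)=Ax^k$, then $t(f)$ is the number of $(k-1)$th powers in $U$.

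By an \emph{$n$-arc} we mean one of the $n$ open arcs $(\frac{s-1}n,\frac sn)$ in $\R/\Z$. The first lemma trades a residue class modulo $n$ for a leading digit in base $n$.

\begin{lem}
\label{l:arcs}
The substitution $x=-ny$ in $U$ gives a bijection between the classes $U_i$ and the $n$-arcs $I$, such that $x\in U_i$ if and only if $y/m\in I$. It conjugates an affine permutation $f$ to an affine permutation $g$ with the same slopes.
\end{lem}
\begin{proof}
For least positive residues we have $x+ny=sm$ with $1\le s\le n$. Thus $x\equiv sm\pmod n$ and $\frac{s-1}n<\frac ym<\frac sn$. This proves the first claim, since $m$ is invertible modulo $n$. The conjugate map is $g(y)=f(-ny)/(-n)$, and $g(y)/y=f(x)/x$.
\end{proof}

\begin{lem}
\label{l:gauss}
Let $Y$ be a coset of a subgroup of index $t$ in $U$, and let $\ord(h)=q$. Then
\[
\Big|\E_{y\in Y}e_m(hy)\Big|\le \frac{t\sqrt q}{\phi(q)}\ll tq^{-1/3}.
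\]
\end{lem}
\begin{proof}
Reduction modulo $q$ maps $Y$, with fibres of equal size, onto a coset $Y'$ of a subgroup of $(\Z/q\Z)^\times$, and $|Y'|\ge\phi(q)/t$. Put $S(u)=\sum_{y\in Y'}e_q(uy)$. Then $\sum_{u\bmod q}|S(u)|^2=q|Y'|$, and $S$ is constant on the cosets of that subgroup. Hence $|S(u)|\le\sqrt q$ for every unit $u$.
\end{proof}

\begin{lem}
\label{l:cover}
Let $S\subseteq\Zm$ satisfy $|S|\ge m/K$. Then there exist $u\in S$ and a divisor $d\le K^4$ of $m$ such that every multiple of $d^2$ in $\Zm$ is a sum of twelve products $(s-u)(s'-u)$ with $s,s'\in S$.
\end{lem}
\begin{proof}
Choose $d\mid m$ and $u\in S$ so as to maximize $d^{3/4}|S\cap(u+d\Z)|$. Comparison with $d=1$ gives $m/K\le d^{3/4}m/d$, so $d\le K^4$. Put $m'=m/d$ and $T=\{v\in\Z/m'\Z : u+dv\in S\}$. By maximality, if $q\mid m'$, then the proportion $\pi(r)$ of elements of $T$ in a class $r$ modulo $q$ is at most $q^{-3/4}$. If $h\in\Z/m'\Z$ has order $q$, then the Cauchy--Schwarz inequality and Parseval's identity give
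\[
\Big|\E_{v,v'\in T}e_{m'}(hvv')\Big|\le\sqrt q\sum_{r\bmod q}\pi(r)^2\le q^{-1/4}.
\]
Since $\sum_{q\ge2}\phi(q)q^{-3}<1$, Fourier inversion shows that every element of $\Z/m'\Z$ is a sum of twelve products $vv'$. Now multiply by $d^2$.
\end{proof}

The next lemma says that a map which is additive up to errors of small order is linear up to errors of small order.

\begin{lem}
\label{l:stable}
Let $\lambda\colon\Zm\to\Zm$ be a map such that
\[
\Delta(x,y)=\lambda(x+y)-\lambda(x)-\lambda(y)
\]
has order at most $Q$ for all $x$ and $y$. Then $\ord(\lambda(x)-\lambda(1)x)\le Q^{13}$ for all $x$.
\end{lem}
\begin{proof}
For each prime $p\mid m$, let $k_p\geq0$ be maximal such that $p^{k_p}$ divides $\ord\Delta(x,y)$ for at least one tenth of the pairs $(x,y)$. Put $r=\prod_p p^{k_p}$. Averaging $\log\ord\Delta(x,y)$ gives $r\le Q^{10}$.

Let $\lambda_p$ be the $p$-primary component of $r\lambda$. By the choice of $k_p$, we have $\lambda_p(x+y)=\lambda_p(x)+\lambda_p(y)$ for more than nine tenths of the pairs. We now follow \cite{BLR}. Fix $x$. For more than four fifths of the pairs $(y,z)$,
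\[
\lambda_p(x+y)+\lambda_p(z)=\lambda_p(x+y+z)=\lambda_p(x+z)+\lambda_p(y).
\]
Therefore $\lambda_p(x+y)-\lambda_p(y)$ takes a single value $h_p(x)$ for more than four fifths of the $y$. Given $x$ and $x'$, some $y$ satisfies all three equations
\begin{align*}
h_p(x')&=\lambda_p(x'+y)-\lambda_p(y),\\
h_p(x)&=\lambda_p(x+x'+y)-\lambda_p(x'+y),\\
h_p(x+x')&=\lambda_p(x+x'+y)-\lambda_p(y).
\end{align*}
So $h_p$ is additive, and the $h_p$ are the components of a map $x\mapsto cx$.

For fixed $x$ and $p$, the $p$-primary components of $cx-r\lambda(x)$ and $r\Delta(x,y)$ agree for more than four fifths of the $y$. Averaging $\log\ord\Delta(x,y)$ over $y$, we find that $\ord(cx-r\lambda(x))\le Q^{5/4}$. Applying this to $x$ and to $1$ gives
\[
\ord(\lambda(x)-\lambda(1)x)\le rQ^{5/2}\le Q^{13}.\qedhere
\]
\end{proof}

Finally, we recall four standard results of additive combinatorics; see Chapters 2 and 6 of \cite{TaoVu}.

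\begin{thm}[Balog--Szemer\'edi--Gowers, Pl\"unnecke, Ruzsa]
\label{t:tools}
Let $X$, $Y$ and $Z$ be finite nonempty subsets of an abelian group, and let $K\ge2$.
\begin{enumerate}
\item[(i)] If $x_1+x_2=x_3+x_4$ has at least $|X|^3/K$ solutions in $X$, then some $P\subseteq X$ satisfies $|P|\ge K^{-O(1)}|X|$ and $|P+P|\le K^{O(1)}|P|$.
\item[(ii)] If $|X+X|\le K|X|$, then the iterated sumsets satisfy $|kX-lX|\le K^{k+l}|X|$.
\item[(iii)] One has $|X-Z||Y|\le|X-Y||Y-Z|$.
\item[(iv)] If $|Y-X|\le K|X|$, then $Y$ is covered by at most $K$ translates of $X-X$.
\end{enumerate}
\end{thm}

\section{Exponential sums}
\label{s:sums}
We begin with a statement about subgroups of $U\times U$. The graph of $\sigma$ is the main example, but the extra generality will be needed in order to change the modulus.

\begin{prop}
\label{p:subgroup}
Let $K\ge2$, and let $\Gamma$ be a subgroup of $U\times U$ whose first projection has at least $m/K$ elements. Suppose that $\gcd(a,m)\le K$, that $\gcd(b,m)\le K$, and that
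\[
\Big|\E_{(y,z)\in\Gamma}e_m(ay+bz)\Big|\ge\frac1K.
\]
Then $z/y$ takes at most $K^{O(1)}$ values on $\Gamma$.
\end{prop}
\begin{proof}
In this proof $X\lesssim Y$ means $X\le K^{O(1)}Y$. We work in the ring $(\Zm)^2$.

First we bound the fibres of the two projections. Let $\Gamma_1$ and $\Gamma_2$ be their images, and let $V=\{v:(v,1)\in\Gamma\}$. Averaging over $V$ and using the Cauchy--Schwarz inequality, we get
\[
K^{-2}\le\E_{y\in\Gamma_1}\Big|\E_{v\in V}e_m(ayv)\Big|^2\le\frac m{|\Gamma_1|}\cdot\frac{\gcd(a,m)}{|V|},
\]
where in the last step the sum was extended to all $y\in\Zm$. Thus $|V|\le K^4$, and so $|\Gamma_2|=|\Gamma|/|V|\gtrsim m$. The same argument now applies with the coordinates exchanged. Hence both projections have fibres of size $\lesssim1$ on $\Gamma$, and $m\lesssim|\Gamma|\lesssim m$.

Next we find additive structure. The function $S(a',b')=\sum_{(y,z)\in\Gamma}e_m(a'y+b'z)$ is constant on the orbit $(a,b)\Gamma$, which has at least $m/K^2$ elements. The number of additive quadruples in $\Gamma$ is therefore
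\[
m^{-2}\sum_{a',b'}|S(a',b')|^4\gtrsim|\Gamma|^3.
\]
By Theorem \ref{t:tools}(i) there is a set $P\subseteq\Gamma$ with $|P|\gtrsim m$ and $|P+P|\lesssim|P|$. Put $B=P-P$. By parts (ii) and (iv), $B+B$ is covered by $\lesssim1$ translates of $B$.

For $\xi\in(\Zm)^2$ let $N(\xi)$ be the least number of translates of $B$ that cover $\xi B$. Since $B=-B$, we have
\begin{equation}
\label{eq:ring}
N(\xi\xi')\le N(\xi)N(\xi'),\qquad N(\xi\pm\xi')\lesssim N(\xi)N(\xi').
\end{equation}
We claim that if $\xi=(x,x')$, then
\begin{equation}
\label{eq:orders}
\ord(x')\lesssim N(\xi)\ord(x),\qquad \ord(x)\lesssim N(\xi)\ord(x').
\end{equation}
Indeed, let $Z$ be a subset of a translate of $B$ on which the first coordinate is constant. Then $|Z||P|\lesssim|Z+P|\le|2P-P|$, so $|Z|\lesssim1$. The first coordinate takes at most $\ord(x)$ values on $\xi B$, and hence $|\xi B|\lesssim N(\xi)\ord(x)$. On the other hand, the second coordinate takes $\gtrsim m$ values on $B$, and multiplication by $x'$ has fibres of size $m/\ord(x')$. Thus $|\xi B|\gtrsim\ord(x')$. This proves the first inequality, and the second follows by symmetry.

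We now show that $N$ is small on a large part of $\Gamma$. Let $\Lambda$ be the set of $\gamma\in\Gamma$ with $|P\cap\gamma P|\ge|P|^2/(2|\Gamma|)$. Since $\sum_{\gamma\in\Gamma}|P\cap\gamma P|=|P|^2$, we have $|\Lambda|\ge|P|/2$. For $\gamma\in\Lambda$, Theorem \ref{t:tools}(iii) with $Y=P\cap\gamma P$ gives
\[
|\gamma P-P|\le\frac{|P-P|^2}{|P\cap\gamma P|}\lesssim|P|.
\]
So $\gamma P$ is covered by $\lesssim1$ translates of $B$. The same is then true of $\gamma B=\gamma P-\gamma P$; that is, $N(\gamma)\lesssim1$.

Apply Lemma \ref{l:cover} to the first projection of $\Lambda$, and lift the resulting sums of products to $(\Zm)^2$. By \eqref{eq:ring} we obtain an integer $d\lesssim1$ and, for every $x\in\Zm$, an element
\[
\xi(x)=(d^2x,\lambda(x))\quad\text{with}\quad N(\xi(x))\lesssim1.
\]
We use \eqref{eq:orders} three times. Applied to $\xi(1)$, it gives $\gcd(\lambda(1),m)\lesssim1$. Applied to $\xi(x+y)-\xi(x)-\xi(y)$, whose first coordinate is zero, it shows that $\lambda$ satisfies the hypothesis of Lemma \ref{l:stable} with $Q\lesssim1$. Thus
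\[
\ord(\lambda(y)-\lambda(1)y)\lesssim1\qquad\text{for all }y.
\]
Applied to $\gamma\xi(1)-\xi(y)$, where $\gamma=(y,z)\in\Lambda$, it gives
\[
\ord(\lambda(1)z-\lambda(y))\lesssim1.
\]
Together these three facts show that $\ord(z-y)\lesssim1$, and hence that $\ord(z/y-1)\lesssim1$, for all $(y,z)\in\Lambda$.

So the homomorphism $(y,z)\mapsto z/y$ takes $\lesssim1$ values on $\Lambda$. Its nonempty fibres in $\Gamma$ all have the same size, and $|\Lambda|\gtrsim|\Gamma|$. It therefore takes $\lesssim1$ values on $\Gamma$.
\end{proof}

Applied directly to a graph, Proposition \ref{p:subgroup} requires $K\ge m/\phi(m)$, and this ratio is unbounded. We remove the loss by discarding the primes that do not contribute to the sum.

\begin{thm}
\label{t:sum}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $\sigma$ be any endomorphism of $U$, and let $t$ be the number of values of $\sigma(y)/y$. Let $a$ and $b$ be integers, and put $D=\max(\gcd(a,m),\gcd(b,m))$. Then
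\[
\Big|\sum_{y\in U}e_m(ay+b\sigma(y))\Big|\le 2D\,\phi(m)\,t^{-\eta}.
\]
\end{thm}
\begin{proof}
Write the left side as $\delta\phi(m)$, where we may assume $\delta>0$, and put $K=\max(2,D,1/\delta)$. It suffices to prove that $t\le K^{O(1)}$. Indeed, if $t^\eta\le K$, then either $\delta\le t^{-\eta}$ or $2Dt^{-\eta}\ge1$. We may therefore suppose that $t\ge K$.

Let $W$ be the image of $\kappa(y)=\sigma(y)/y$. Then
\begin{equation}
\label{eq:split}
\E_{y\in U}e_m(ay+b\sigma(y))=\E_{w\in W}\ \E_{y\in\kappa^{-1}(w)}e_m((a+bw)y).
\end{equation}
Call $w$ \emph{significant} if $\ord(a+bw)\le t^{C_0}$. By Lemma \ref{l:gauss}, the absolute constant $C_0$ can be chosen so that for all other $w$, the inner average has modulus at most $1/(2t)\le\delta/2$. In particular there is a significant element $w_0=\kappa(y_0)$.

Factor $m=m_1m_2$ into coprime parts, where the primes of $m_1$ are those that divide $\gcd(b,m)$ or divide $\ord(a+bw)$ for some significant $w$. There are $O(t\log t)$ such primes, so Mertens' theorem gives $m_1/\phi(m_1)\ll\log t$. Let
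\[
W_1=\{w\in W:w\equiv1\pmod{m_2}\},\qquad H=\kappa^{-1}(W_1).
\]
Since $b$ is a unit modulo $m_2$, the coset $w_0W_1$ consists exactly of the $w\in W$ with $a+bw\equiv0\pmod{m_2}$. It contains every significant element, and so \eqref{eq:split} gives
\[
\frac\delta2\le\frac{|W_1|}t\Big|\E_{y\in H}e_m(ay_0y+b\sigma(y_0)\sigma(y))\Big|.
\]
Thus $H$ has index $t/|W_1|\le2K$, and the last average has modulus at least $1/(2K)$. If $m_1=1$ then $|W_1|=1$ and we are done.

Otherwise, let $\Gamma$ be the reduction modulo $m_1$ of $\{(y,\sigma(y)):y\in H\}$. Its first projection has $\gg m_1/(K\log t)$ elements, and $z/y$ takes exactly $|W_1|$ values on it. If $m_2\mid x$, then $e_m(x)=e_{m_1}(\overline{m}_2x)$, where $\overline m_2$ is the inverse of $m_2$ modulo $m_1$. The last average therefore equals
\[
\E_{(y,z)\in\Gamma}e_{m_1}\big(\overline m_2ay_0\,y+\overline m_2b\sigma(y_0)\,z\big).
\]
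Proposition \ref{p:subgroup}, for the modulus $m_1$, gives $|W_1|\le(2K\log t)^{O(1)}$. Hence $t\le(2K\log t)^{O(1)}$, which implies $t\le K^{O(1)}$.
\end{proof}

\begin{rmk}
A power of $t$ is the most that can be saved. For example, let $m$ be a large prime congruent to $1$ modulo $t$, let $\sigma(y)=y^{1+(m-1)/t}$, and take $a=1$ and $b=-1$. By \eqref{eq:split} and Lemma \ref{l:gauss}, the sum is $\phi(m)/t+O(t\sqrt m)$.
\end{rmk}

We can now solve the generalized Lehmer problem.

\begin{thm}
\label{t:lehmer}
For every affine permutation $f$ of $U$, and all $i$ and $j$,
\[
\frac{|f(U_i)\cap U_j|}{\phi(m)}=\frac1{n^2}+O\big(t(f)^{-\eta/3}\big).
\]
\end{thm}
\begin{proof}
Put $t=t(f)$. By Lemma \ref{l:arcs}, the left side is the proportion of the points $(y/m,g(y)/m)$ that lie in a square of side $1/n$. The Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} states that for every integer $M\ge1$, its deviation from $1/n^2$ is
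\[
\ll\frac1M+\sum_{0<\max(|h|,|l|)\le M}\frac{\big|\E_{y\in U}e_m(hy+lg(y))\big|}{(1+|h|)(1+|l|)}.
\]
If $hl\ne0$, the numerator is at most $2Mt^{-\eta}$ by Theorem \ref{t:sum}. If $hl=0$, the formula for Ramanujan sums bounds it by $M/\phi(m)\le M/t$. The deviation is thus $\ll M^{-1}+M(\log2M)^2t^{-\eta}$, and we take $M=\lceil t^{\eta/3}\rceil$.
\end{proof}

\section{The case of few slopes}
\label{s:few}
When $t(f)$ is small, the map $f$ is linear on each of a few large cosets. We will see that such a linear piece is equidistributed unless its slope is congruent to a fraction of small height modulo a large divisor of $m$.

Fix two $n$-arcs $I$ and $J$, with indicator functions $F$ and $G$. Their Fourier coefficients at $h\neq0$ have modulus at most $1/(\pi|h|)$. For coprime nonzero integers $a$ and $b$, put
\begin{equation}
\label{eq:line}
L_{a,b}(\theta)=\int_0^1F(bz)G(az+\theta/b)\,dz=\sum_{k\in\Z}\widehat F(-ak)\widehat G(bk)e(k\theta).
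\end{equation}
The second expression shows that this depends only on $\theta$ modulo $1$.

\begin{prop}
\label{p:coset}
Let $Y$ be a coset of a subgroup of index $t$ in $U$, and let $c\in U$. Put $\varepsilon=tm^{-1/11}$ and $\nu=\E_{y\in Y}F(y/m)G(cy/m)$. Then $\E_{y\in Y}F(y/m)=1/n+O(\varepsilon)$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\nu=1/n^2+O(\varepsilon)$;
\item[(ii)] there are coprime nonzero integers $a$ and $b$ such that $\nu=L+O(\varepsilon)$, where
\[
L=\E_{y\in Y}L_{a,b}\Big(\frac{(bc-a)y}m\Big).
\]
\end{enumerate}
In case (ii), with $q=\ord(bc-a)$, one has $|L-1/n^2|\ll\min(|ab|^{-1},tq^{-1/3})$.
\end{prop}
\begin{proof}
We may assume that $m>32$. Put $M=m^{1/5}$, and replace $F$ and $G$ by their Fourier series truncated at $|h|\le M$. The truncations are uniformly bounded, and at distance $\rho$ from the endpoints of the arc the error is $O(\min(1,1/(M\rho)))$. The sum of the errors over all $y\in\Zm$ is $O(mM^{-1}\log m)$. Since $|Y|=\phi(m)/t$, we obtain
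\[
\nu=\sum_{|h|,|l|\le M}\widehat F(-h)\widehat G(l)\E_{y\in Y}e_m((lc-h)y)+O(\varepsilon).
\]
Call a pair $(h,l)\ne(0,0)$ in this range \emph{resonant} if $\ord(lc-h)\le M$. By Lemma \ref{l:gauss}, the other nonzero pairs contribute $O(tM^{-1/2}(\log m)^3)=O(\varepsilon)$. A resonant pair has $hl\ne0$, because a nonzero integer of size at most $M$ has order at least $m/M>M$. The same computation with $G$ replaced by $1$ therefore proves the first assertion. If there is no resonant pair, then (i) holds.

Any two resonant pairs $(h,l)$ and $(h',l')$ are proportional. Indeed, the integer
\[
lh'-l'h\equiv l'(lc-h)-l(l'c-h')\pmod m
\]
has size at most $2M^2$ and order at most $M^2$, so it vanishes because $2M^4<m$. Thus the resonant pairs are multiples of one primitive pair $(a,b)$. We keep all multiples of $(a,b)$ in the sum, and then add those with $\max(|h|,|l|)>M$, at a cost of $O(1/M)$. By \eqref{eq:line} this gives (ii).

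Finally, the term of $L$ with index $k\ne0$ is $O(1/(|ab|k^2))$. By Lemma \ref{l:gauss} it is also $O(t(q/|k|)^{-1/3}k^{-2})$. Summing over $k$ proves the last assertion.
\end{proof}

By a \emph{sign character} we mean a homomorphism $\psi\colon U\to\{\pm1\}$. In the next two proofs, the constants hidden in $n^{O(1)}$ do not depend on $C$. Since $n\ge2$, they absorb all absolute constant factors.

\begin{thm}
\label{t:into}
There is an absolute constant $C$ with the following property. Let $m\ge n^C$, let $f$ be an affine permutation of $U$, and let $U_i$ and $U_j$ be two classes. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $f(U_i)=U_j$;
\item[(ii)] fewer than $n^{-C}\phi(m)$ elements of $U_i$ are sent outside $U_j$;
\item[(iii)] one of the following holds, the congruences being modulo $n$:
\begin{enumerate}
\item[(a)] $f(x)=x$ and $j\equiv i$;
\item[(b)] $f(x)=-x$ and $j\equiv m-i$;
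\item[(c)] $f(x)=\pm\psi(x)x$ for a nontrivial sign character with $\psi(-1)=1$, and $j\equiv i\equiv m-i$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Since $-U_i=U_{m-i}$, it is clear that (iii) implies (i), and (i) implies (ii) trivially. Assume (ii), and put $t=t(f)$. Applying Theorem \ref{t:lehmer} to $U_i$ and a class other than $U_j$ gives $n^{-2}\le n^{-C}+O(t^{-\eta/3})$. Hence $t\le n^{O(1)}$.

Let $I$, $J$ and $g$ correspond to $U_i$, $U_j$ and $f$ under Lemma \ref{l:arcs}. Let $c$ be any slope, and let $Y$ be the coset on which $g(y)=cy$. By (ii) and the first assertion of Proposition \ref{p:coset},
\[
\nu=\frac1n+O(tn^{-C}+\varepsilon),\qquad\text{where}\qquad tn^{-C}+\varepsilon\le n^{O(1)-C/11}.
\]
If $C$ is large, we must be in case (ii) of that proposition, and $L-1/n^2\ge1/(4n)$. It follows that $|ab|\le n^{O(1)}$ and $q\le n^{O(1)}$.

For $y\in Y$ put $\theta=(bc-a)y/m$, which is a multiple of $1/q$. The integrand in \eqref{eq:line} is the indicator function of a union of intervals with endpoints in $(n|ab|q)^{-1}\Z$. So $L_{a,b}(\theta)$ is a multiple of $(n|ab|q)^{-1}\ge n^{-O(1)}$, and it is at most $1/n$. Its average over $Y$ is within $n^{O(1)-C/11}$ of $1/n$. If $C$ is large, then $L_{a,b}(\theta)=1/n$ for some $y$.

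For this $y$, the two sets
\[
\{z\in\R/\Z:bz\in I\},\qquad\{z\in\R/\Z:az+\theta/b\in J\}
\]
have measure $1/n$, and so does their intersection. They consist of $|b|$ and $|a|$ arcs with disjoint closures, respectively. Hence $|a|=|b|=1$. Replacing $(a,b)$ by $(-a,-b)$ if necessary, we may take $b=1$, and then $J=aI+\theta$. Comparing endpoints shows that $\theta\in\frac1n\Z$. But $\theta\in\frac1m\Z$ as well, and $\gcd(m,n)=1$. So $\theta$ is an integer, and $c=a$ because $y$ is a unit.

We have shown that every slope $c$ is $\pm1$ and satisfies $cI=J$. If there is only one slope, then (a) or (b) holds. If there are two, then $J=I=-I$, and $\psi(x)=\sigma(x)/x$ is a nontrivial sign character. Moreover $\psi(-1)=1$, since otherwise $\sigma(-1)=1$. This is (c).
\end{proof}

\begin{rmk}
Case (c) can occur only when $n$ is odd. For a prime $m=p\equiv1\pmod4$ it gives the maps $\pm x^{(p+1)/2}$ of \cite{PartI}. For composite $m$, every even quadratic character modulo $m$ contributes.
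\end{rmk}

\begin{thm}
\label{t:miss}
There is an absolute constant $C$ with the following property. Let $m\ge n^C$, and let $f$ be an affine permutation of $U$ such that $f(U_i)\cap U_j=\emptyset$ for some $i$ and $j$. Then there are nonzero integers $\alpha$ and $\beta$ of size at most $n^C$, and a sign character $\psi$, such that
\[
\beta f(x)\equiv\alpha\psi(x)x\pmod m\qquad\text{for all }x\in U.
\]
\end{thm}
\begin{proof}
Theorem \ref{t:lehmer} again gives $t(f)\le n^{O(1)}$. For each slope $c$ we have $\nu=0$ in Proposition \ref{p:coset}. If $C$ is large, then case (ii) holds with $|L-1/n^2|\ge1/(2n^2)$, and so $|ab|$ and $q$ are at most $n^{O(1)}$. Note that $qbc\equiv qa\pmod m$.

Write $f=A\sigma$, and let $W$ be the group of values of $\sigma(x)/x$. Each $w\in W$ is a quotient of two slopes. Hence $b_ww\equiv a_w\pmod m$ for some nonzero integers $a_w$ and $b_w$ of size at most $Q=n^{O(1)}$. For large $C$ we have $2Q^3<m$, and then the congruence
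\[
a_{ww'}b_wb_{w'}\equiv a_wa_{w'}b_{ww'}\pmod m
\]
is an equality. So $\rho(w)=a_w/b_w$ is a homomorphism from $W$ to $\mathbb Q^\times$. Since $W$ is finite, $\rho$ takes values in $\{\pm1\}$.

The elements $v=\rho(w)w$ form a subgroup $W_0$ of $U$, and each satisfies $\ord(v-1)\le Q$. Let $r$ be the least common multiple of these orders. If $p^k$ exactly divides $r$, with $k\geq1$, then the $v$ with $p^k\nmid\ord(v-1)$ form a proper subgroup of $W_0$, as they are defined by a congruence $v\equiv1$ modulo a power of $p$. So $p^k$ divides $\ord(v-1)$ for at least half of the $v\in W_0$. Averaging $\log\ord(v-1)$ gives $r\le Q^2$.

Thus $r\sigma(x)\equiv r\psi(x)x$, where $\psi(x)=\rho(\sigma(x)/x)$. Finally, $A$ is itself a slope. If $a$, $b$ and $q$ are the integers attached to it, we may take $\alpha=rqa$ and $\beta=rqb$.
\end{proof}

\section{Decimations and the Goresky--Klapper problem}
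\label{s:GK}
Suppose for a moment that $2$ generates $U$. The parities of the residues $2^{-s}$, for $s=0,1,2,\ldots$, then form what is called an \emph{$\ell$-sequence}. Taking every $k$th term, with $k$ coprime to the period, and then shifting, amounts to composing the parity function with $x\mapsto Ax^k$. Goresky and Klapper \cite{GK} asked whether different decimations can be shifts of one another. Equivalently, they asked whether a nontrivial affine permutation can preserve parity. In this form the question makes sense for every modulus $m$, and in every base $n$ coprime to $m$.

Theorem \ref{t:into} answers it when $n$ is small compared with $m$. For larger $n$ there is a direct argument.

\begin{prop}
\label{p:largebase}
Let $r>1$ be an integer coprime to $m$, and suppose that $n\ge6r$. Then the identity is the only affine permutation that preserves every class $U_i$.
\end{prop}
\begin{proof}
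Let $f=A\sigma$ preserve every class, and let $g$ be as in Lemma \ref{l:arcs}, so that $g(ry)=\sigma(r)g(y)$. Let $y\in U$ and $z=g(y)$. Then $y/m$ and $z/m$ lie in the same $n$-arc $I$. The points $ry/m$ and $\sigma(r)z/m$ also share an $n$-arc, and this arc is contained in $rI$. Hence $rz/m$ and $\sigma(r)z/m$ both lie in $rI$, so that
\[
\Big\|\frac{(\sigma(r)-r)z}m\Big\|<\frac rn\le\frac16\qquad\text{for all }z\in U.
\]
With $q=\ord(\sigma(r)-r)$, this gives $\mu(q)/\phi(q)>\cos(\pi/3)=1/2$. That is possible only for $q=1$, so $\sigma(r)=r$.

Now $d(y)=\|(g(y)-y)/m\|$ is less than $1/n\le1/(6r)$, and therefore $d(ry)=rd(y)$. Taking $y$ with $d(y)$ maximal, we see that $d$ vanishes identically.
\end{proof}

\begin{thm}
\label{t:GK}
There are absolute constants $m_0$ and $c_0>0$ such that the following hold for every $m\ge m_0$ and every affine permutation $f$ of $(\Zm)^\times$ other than the identity:
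\begin{enumerate}
\item[(i)] for each $n\ge2$ coprime to $m$, some $x\in U$ has $f(x)\not\equiv x\pmod n$;
\item[(ii)] if $m$ is odd, then $f$ sends at least $c_0\phi(m)$ even residues to odd residues.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C$ be as in Theorem \ref{t:into}. If $n\le m^{1/C}$, choose $i$ with $2i\not\equiv m\pmod n$. That theorem, with $j=i$, shows that $f$ sends at least $n^{-C}\phi(m)$ elements of $U_i$ outside $U_i$. This proves (i) for these $n$, and taking $n=2$ and $i=0$ proves (ii).

The least prime $r$ not dividing $m$ is $O(\log m)$. So if $m$ is large and $n>m^{1/C}$, then $n\ge6r$, and (i) follows from Proposition \ref{p:largebase}.
\end{proof}

For prime moduli, statement (i) is the first part of Conjecture 2.2 of \cite{PartI}. The following example shows that an automorphism which mixes two factors of $m$ can come fairly close to preserving parity.

\begin{ex}
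Let $m=5p$, where $p\equiv\pm2\pmod5$ is a large prime. Let $w\equiv1\pmod5$ and $w\equiv-1\pmod p$. Define $f(x)=wx$ if $x\equiv\pm1\pmod5$, and $f(x)=x$ otherwise. This is an automorphism with two slopes. If $x\equiv\pm1\pmod5$, then $f(x)$ is congruent modulo $m$ to $p-x$ for one of the two signs, and to $4p-x$ for the other. In the first case the parity changes exactly when $x<p$, and in the second exactly when $x>4p$. Thus $f$ preserves the parity of $(\frac9{10}+o(1))\phi(m)$ residues.
\end{ex}

Some moduli do have to be excluded from Theorem \ref{t:GK}. The table lists permutations $Ax^k$ that preserve parity. The first six columns are the prime examples found by Goresky and Klapper, and by \cite{CK} there are no others with $m$ prime. The last three can be checked by hand. We do not claim that the list of composite exceptions is complete.

\begin{center}
\begin{tabular}{|c|cccccc|ccc|}
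\hline
$m$ & 5 & 7 & 11 & 11 & 11 & 13 & 9 & 15 & 21\\
\hline
$A$ & $-2$ & 1 & $-2$ & 3 & 5 & 1 & 7 & 1 & 11\\
$k$ & 3 & 5 & 3 & 7 & 9 & 5 & 5 & 3 & 5\\
\hline
\end{tabular}
\medskip

\emph{Table 1:} Parity-preserving permutations for small moduli.
\end{center}

\end{document}
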